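\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}_{a,b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\HH}{\mathcal{H}_g}
\newcommand{\D}{\mathcal{D}_{2g+2}}

\begin{document}

\title{Weights of line bundles on moduli of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


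\begin{abstract}
We give a short proof of the results of Gorchinskiy and Viviani on the Picard groups of the stack and of the coarse moduli space of hyperelliptic curves. A line bundle on the stack is determined by one residue modulo $8g+4$, its weight under rescaling of $y$ in the equation $y^2=f(x)$. The groups, their generators and the maps between them are read off from this residue.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field in which $2\ne 0$, and let $g\ge 2$. A family of $\P^1$ is a smooth proper morphism $p:\C\to S$ of $k$-schemes whose geometric fibers are projective lines. A family of hyperelliptic curves $\pi:\F\to S$ is a flat double cover $\F\to\C$ of such a family, with branch divisor $D\subset\C$ finite and \'etale of degree $2g+2$ over $S$ (see \cite{LK} for equivalent definitions). Its ramification divisor $W\subset\F$ is called the Weierstrass divisor. These families form a stack $\HH$, the pairs $(\C,D)$ form a stack $\D$, and there is a forgetful morphism $\Psi:\HH\to\D$. The two stacks have the same coarse moduli space $H_g$. A superscript $0$ marks the open locus where the geometric fibers of $(\C,D)$ have no non-trivial automorphisms.

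Arsie and Vistoli \cite{AV} presented $\HH$ as a quotient by $GL_2/\mu_{g+1}$. They deduced, for ${\rm char}(k)\nmid 2g+2$, that $\Pic(\HH)$ is cyclic of order $4g+2$ for $g$ even and $8g+4$ for $g$ odd. Starting from this, Gorchinskiy and Viviani compared $\Pic(\D)$ with $\Pic(\HH)$ and found explicit generators \cite[Theorems 3.6 and 4.1]{GV}. They also computed $\Cl(H_g)$ and $\Pic(H_g)$.

Our purpose is to prove all of this directly, the result of Arsie and Vistoli on $\Pic(\HH)$ included. After two elementary lemmas in section \ref{section1}, we attach a weight to each line bundle in section \ref{section2}, and show that it determines the bundle. The proposed generator is spanned by $y^2/(dx)^{g+1}$ for $g$ even and by $y/(dx)^{(g+1)/2}$ for $g$ odd. Its weight is visibly $2$ or $1$, the least positive value possible. This gives the orders, the generators and the comparison at once, see Theorem \ref{main}. In section \ref{section3} we use weights to find $\Cl(H_g)$ and $\Pic(H_g)$, and we recover the non-existence of a tautological family over $H_g^0$ for $g$ odd.

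The saving comes from the fact that we never construct a line bundle from a character, and so never have to identify one. We only need a group that locally supplies all isomorphisms between equations, and $SL_2\times\G$ does so for both stacks and both parities of $g$. Thus the quotient presentations, the structure of the groups $GL_2/\mu_n$ and the equivariant Euler sequence drop out. For the coarse space, a parameter count replaces the stratification of $H_g-H_g^0$, and one symmetry of even sextics replaces Igusa's description of $H_2$. The hypothesis ${\rm char}(k)\nmid 2g+2$ is not needed.

Let us say what is borrowed. As in \cite{AV}, everything rests on unique factorization in the ring of coefficients of a binary form and on the irreducibility of the discriminant. Comparing a trivialization with its translates is the standard way to study linearizations; see \cite{FO} for elliptic curves, and \cite[section 5]{Ber}, where characteristic $2$ is treated. The closest use of this device is by Planat \cite{Pla}, who has recently computed $\Pic(\D)$ in every characteristic from the characters of $GL_2\times\G$. Two other approaches to the generators are known. Cornalba \cite{Cor} works over $\mathbb{C}$ and combines the order found in \cite{AV} with test families of stable curves. Poma, Talpo and Tonini \cite{PTT} realize the stack as an open part of a vector bundle over a universal Jacobian.

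\section{Auxiliary results on equations of hyperelliptic curves}\label{section1}

Let $U\subset\mathbb{A}^{2g+3}$ be the space of binary forms $f(X_0,X_1)$ of degree $2g+2$ with discriminant $\Delta(f)\ne0$. A form $f\in U(S)$ makes $\O\oplus\O(-g-1)$ into an algebra on $\P^1_S$. Its spectrum is the family
$$
\F_f:\quad Y^2=f(X_0,X_1),\qquad \deg Y=g+1 .
$$
Let $\X$ be either $\HH$ or $\D$, and let $\xi_f\in\X(S)$ be $\F_f$ or $(\P^1_S,\{f=0\})$, respectively. An $S$-point $\gamma=(A,t)$ of $GL_2\times\G$ gives an isomorphism
\begin{equation}\label{action}
\gamma:\xi_f\to\xi_{\gamma f},\qquad (X,Y)\mapsto(AX,tY),\qquad \gamma f=t^2\,f\circ A^{-1}.
\end{equation}
Put $\Gamma=SL_2\times\G$. Both lemmas of this section are classical.

\begin{lemma}\label{local}
\'Etale locally on $S$, every object of $\X(S)$ is isomorphic to some $\xi_f$, and every isomorphism $\xi_f\to\xi_{f'}$ over $S$ has the form (\ref{action}) with $\gamma\in\Gamma(S)$.
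\end{lemma}

\begin{proof}
Locally the smooth morphism $\C\to S$ has a section, so locally $\C\cong\P^1_S$. A line bundle on $\P^1_S$ is locally isomorphic to some $\O(n)$, so $D$ is the divisor of a form. The algebra of a double cover is the sum of $\O$ and the line bundle of elements of trace zero. The square of the latter is $\O(-D)$, so locally it is $\O(-g-1)$, and the multiplication is given by a form.

An isomorphism $\xi_f\to\xi_{f'}$ acts on $\P^1_S$ locally by a matrix $A$. Square roots of units exist \'etale locally, so we may take $\det A=1$. After composing with the inverse of $(A,1)$, we may suppose that the isomorphism is the identity on $\P^1_S$. If $\X=\HH$, it multiplies the elements of trace zero by a unit $t$ on $S$. If $\X=\D$, then $f'/f$ is a unit on $S$, and we let $t$ be a square root of it. In both cases the isomorphism is $(I,t)$.
\end{proof}

\begin{lemma}\label{units}
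Let $V\subset U$ be a non-empty open subset.
\begin{itemize}
\item[(i)] Every line bundle on $V$ is trivial.
\item[(ii)] A unit on $\Gamma\times V$ equal to $1$ on $\{1\}\times V$ is a power of $t$.
\item[(iii)] The units on $U$ are the $c\Delta^r$ with $c\in k^*$ and $r\in\Z$, and $\deg\Delta=4g+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because polynomial rings are factorial.

Over $\bar k$, a unit on an affine line is constant, and $SL_2$ is generated by its two subgroups of elementary matrices, which are affine lines. So a unit on $\Gamma\times V$ does not depend on $A$. It is then a unit of $\O(V)[t,t^{-1}]$, hence a monomial in $t$. This gives (ii).

For (iii), substitute $f=l_1\cdots l_{2g+2}$ with indeterminate linear forms $l_i$. Then $\Delta=\prod_{i<j}[l_i,l_j]^2$, where $[l_i,l_j]$ is the determinant of the two forms. This has degree $4g+2$ in $l_1$, and so in $f$. The brackets are distinct primes, and the symmetric group permutes them transitively up to sign. A factor of $\Delta$ is symmetric in the $l_i$, so it is proportional to $\prod_{i<j}[l_i,l_j]^r$ with $0\le r\le2$. For $r=1$ this product changes sign under a transposition. Hence $\Delta$ is irreducible, and (iii) follows.
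\end{proof}

\section{Picard groups of the stacks and their generators}\label{section2}

Let $V\subset U$ be non-empty, open and $\Gamma$-stable. Let $\X_V\subset\X$ be the open substack of objects that are locally isomorphic to $\xi_f$ with $f$ in $V$. Until section \ref{section3} only the case $V=U$, $\X_V=\X$ is needed.

As in \cite{Mum}, a line bundle $\M$ on $\X_V$ assigns a line bundle $\M(\xi)$ on $S$ to each object $\xi$ over $S$, compatibly with isomorphisms and base change. By a \emph{frame} of $\M$ we mean a nowhere vanishing section $s$ of the line bundle on $V$ that $\M$ assigns to the universal form. Frames exist by Lemma \ref{units}(i). For $f\in V(S)$, let $s_f$ be the induced basis of $\M(\xi_f)$.

The ratio $\gamma^*s_{\gamma f}/s_f$ is a unit on $\Gamma\times V$, equal to $1$ for $\gamma=1$. By Lemma \ref{units}(ii) there is an integer $w$, the \emph{weight} of $s$, such that
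\begin{equation}\label{weight}
\gamma^*s_{\gamma f}=t^{w}s_f\qquad\text{for all }\gamma=(A,t)\in\Gamma(S),\ f\in V(S).
\end{equation}
To compute $w$ one may take $A=I$, that is, simply replace $Y$ by $tY$ and $f$ by $t^2f$. The units on $V$ are the frames of the trivial bundle, and their weights form a subgroup $N_V\Z\subset\Z$. Lemma \ref{units}(iii) gives
$$
N_U=8g+4 .
$$

\begin{proposition}\label{injective}
The weight defines an injective homomorphism
$$
\Pic(\X_V)\to\Z/N_V\Z,
$$
and it is preserved by $\Psi^*$.
\end{proposition}

\begin{proof}
Two frames of $\M$ differ by a unit, and weights add under tensor product. So we have a homomorphism. A frame of a line bundle on $\D$, or on an open substack of it, is also a frame of its pull-back under $\Psi$, with the same weight.

Suppose that $\M$ is in the kernel. Dividing a frame by a unit, we obtain a frame $s$ of weight $0$. By (\ref{weight}) and Lemma \ref{local}, every isomorphism $\xi_f\to\xi_{f'}$ takes $s_f$ to $s_{f'}$. Any object $\xi$ is \'etale locally isomorphic to some $\xi_f$, and we have just seen that the resulting local basis of $\M(\xi)$ does not depend on any choice. So the local bases glue, compatibly with isomorphisms and base change, and $\M$ is trivial.
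\end{proof}

We can now prove the main result. Put $e=2$ for $g$ even and $e=1$ for $g$ odd.

\begin{theorem}[Arsie--Vistoli, Gorchinskiy--Viviani]\label{main}
The formulas
$$
\GG=\pi_*\left(\omega_{\F/S}^{-e(g+1)/2}\left(\tfrac{e(g-1)}{2}W\right)\right),\qquad
\E=p_*\left(\omega_{\C/S}^{-(g+1)}(-D)\right)
$$
define line bundles on $\HH$ and on $\D$, with the following properties.
\begin{itemize}
\item[(i)] The group $\Pic(\HH)$ is generated by $\GG$. Its order is $4g+2$ for $g$ even and $8g+4$ for $g$ odd.
\item[(ii)] The group $\Pic(\D)$ is generated by $\E$ and has order $4g+2$. The map $\Psi^*:\Pic(\D)\to\Pic(\HH)$ is injective and takes $\E$ to $\GG^{2/e}$. Thus it is onto for $g$ even, and its image has index $2$ for $g$ odd.
\item[(iii)] Let $A\in GL_2$ act on the family over $U$ as $(A,1)$. Then the pull-back of $\GG$ to $U$ is the trivial line bundle linearized by the character $\chi_0=\det^{e(g+1)/2}$.
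\end{itemize}
\end{theorem}

\begin{proof}
The form $\theta=X_1dX_0-X_0dX_1$ trivializes $\omega_{\P^1}\otimes\O(2)$. On $\F_f$ both $\theta$ and $Y$ have divisor $W$. Hence, for any integers $a$ and $b$, multiplication by $\theta^aY^{-a-b}$ is an isomorphism
\begin{equation}\label{eta}
\O_{\F_f}(m)\cong\omega_{\F_f/S}^a(bW),\qquad m=a(g-1)+b(g+1).
\end{equation}
The exponents in the definition of $\GG$ give $m=0$ and $a+b=-e$. In the same way, $f\theta^{-(g+1)}$ trivializes $\omega_{\P^1_S/S}^{-(g+1)}(-D)$. Since $\pi_*\O=p_*\O=\O_S$, the two push-forwards are free of rank one, with bases
\begin{equation}\label{frames}
\frac{Y^e}{\theta^{e(g+1)/2}}\qquad\text{and}\qquad\frac{f}{\theta^{g+1}} .
\end{equation}
These bases commute with base change. By Lemma \ref{local}, $\GG$ and $\E$ are therefore line bundles on the stacks, and (\ref{frames}) are frames of weights $e$ and $2$.

The element $(-I,(-1)^{g+1})$ acts as the identity of $\F_f$, so by (\ref{weight}) every weight on $\HH$ is divisible by $e$. The element $(I,-1)$ acts as the identity of $(\P^1_S,\{f=0\})$, so every weight on $\D$ is even. Proposition \ref{injective} now identifies $\Psi^*$ with the inclusion
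$$
\Pic(\D)=2\Z/(8g+4)\Z\ \subset\ e\Z/(8g+4)\Z=\Pic(\HH),
$$
where $\E$ corresponds to $2$ and $\GG$ to $e$. This proves (i) and (ii).

Finally, pulling back by $(A,1)$ fixes $Y$ and multiplies $\theta$ by $\det A$. If $s$ is the first frame in (\ref{frames}), it follows that $(A,1)$ takes $s_f$ to $\chi_0(A)s_{f\circ A^{-1}}$. This is (iii).
\end{proof}

\begin{remark}
In terms of the presentation $\HH=[U/(GL_2/\mu_{g+1})]$, part (iii) says that $\GG$ is the line bundle associated with $\chi_0$. This is how it is stated in \cite[Theorem 4.1]{GV}.
\end{remark}

Other natural line bundles are expressed through $\GG$ by counting powers of $Y$. Let $a,b,m$ be as in (\ref{eta}), with $m\ge0$, and put $\T=\det\pi_*(\omega_{\F/S}^a(bW))$.

\begin{corollary}\label{elements}
We have $\T\cong\GG^{-n/e}$, where
$$
n=(a+b)(m+1)+(a+b-1)\max(m-g,0).
$$
In particular, the Hodge line bundle $\det\pi_*\omega_{\F/S}$ is $\GG^{-g/e}$. The subgroup of $\Pic(\HH)$ that it generates has index $1$ if $4\nmid g$ and index $2$ if $4\mid g$.
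\end{corollary}

\begin{proof}
The sheaf $\pi_*\O_{\F_f}(m)$ is free. A basis consists of the $m+1$ monomials of degree $m$ in $X_0,X_1$ and the $\max(m-g,0)$ products of $Y$ with a monomial of degree $m-g-1$. Multiply them by $\theta^aY^{-a-b}$ and take the exterior product. The result is a frame of $\T$ of weight $-n$. For $(a,b)=(1,0)$ we get $n=g$, and the index is $\gcd(g,8g+4)/e=\gcd(g,4)/e$.
\end{proof}

\begin{remark}
For the Hodge line bundle this is the familiar frame $\bigwedge_{j<g} x^jdx/y$, see for instance \cite[section 3]{dJ}. For $m\le g$ our formula agrees with \cite[Proposition 4.2]{GV}. In the preprint text of \cite{GV}, the first summand of $n$ is missing for $m>g$, and the exponent in Corollary 4.4(i) has the opposite sign. That sign is correct for $\GG^{-1}$, which is the generator used in \cite{Cor}.
\end{remark}

\section{Class group and Picard group of the moduli space}\label{section3}

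Ordering the points of $D$ gives the usual descriptions $\D=[M_{0,2g+2}/S_{2g+2}]$ and $H_g=M_{0,2g+2}/S_{2g+2}$. So $H_g$ is a normal variety. Over $H_g^0$ the symmetric group acts freely, so $H_g^0$ is smooth and $\D^0=H_g^0$. The classifying map $q:U\to H_g$ is surjective, and its geometric fibers are the $\Gamma$-orbits, all of dimension $4$. Put $U^0=q^{-1}(H_g^0)$. To apply Proposition \ref{injective} we need to know the units on $U^0$.

\begin{lemma}\label{codim}
The set $U-U^0$ has codimension at least $g-1$ in $U$. For $g=2$ its only component of codimension one is $Z=\{R=0\}\subset U$, where $R$ is an absolutely irreducible form of degree $15$. Every orbit in $Z(\bar k)$ contains a sextic that is even in $X_0$.
\end{lemma}

The form $R$ is the classical skew invariant of a sextic. Its degree is found by counting pairings of the roots, as in \cite[Lemma 2.5]{GV}.

\begin{proof}
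We work over $\bar k$. If $f\notin U^0$, its set of roots is preserved by some $\tau\in PGL_2$ of prime order at most $2g+2$. Such elements fill finitely many conjugacy classes, each of dimension $2$. The roots consist of $r\le g+1$ free orbits of $\tau$ and some of its (at most two) fixed points. Allowing for a scalar factor, $f$ depends on at most $2+r+1\le g+4$ parameters, while $\dim U=2g+3$. This proves the first claim.

Let $g=2$. Codimension one is possible only for $r=3$, that is, on the set $Z$ of sextics whose roots are exchanged in pairs by an involution. Conjugating the involution to $X_0\mapsto-X_0$ makes the sextic even.

Write $f=l_1\cdots l_6$. Each of the $15$ partitions $\sigma$ of the factors into pairs gives three quadratic forms; let $R_\sigma$ be the determinant of their coefficients. For $f\in U$, it vanishes exactly when the quadratic forms lie in a pencil. This means that the pairs of roots are fibers of a double cover $\P^1\to\P^1$, that is, orbits of an involution. So $Z$ is defined by $R=\prod_\sigma R_\sigma$.

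Give non-zero values to three of the $l_i$. If they are proportional and belong to three different pairs, the quadratic forms have a common factor and $R_\sigma=0$. In all other cases the remaining $l_i$ can be chosen so that the quadratic forms are independent. Therefore the zero set of $R_\sigma$ determines $\sigma$. Moreover, $R_\sigma$ is irreducible. Indeed, it is linear in each $l_i$, so a factorization would have a factor involving at most three of them. That factor would vanish on a divisor in $(\P^1)^3$, whereas proportional triples have codimension two.

Thus $S_6$ permutes the $15$ distinct prime factors of $R$ transitively, up to sign. As $[l_1,l_2]$ is not among them, $R$ is not alternating, so it is symmetric. Having degree $15$ in each $l_i$, it is a form of degree $15$ in the coefficients of $f$, defined over the prime field. This form is irreducible by transitivity.
\end{proof}

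Choose $\zeta\in\bar k$ with $\zeta^2=-1$ and put $\rho=({\rm diag}(\zeta,-\zeta),\zeta)\in\Gamma(\bar k)$. By (\ref{action}),
\begin{equation}\label{rho}
\rho\cdot X_0^jX_1^{2g+2-j}=(-1)^{g+j}X_0^jX_1^{2g+2-j}.
\end{equation}
We now recover \cite[Corollaries 3.8 and 3.10, Theorem 3.12]{GV}.

\begin{corollary}\label{class}
The group $\Cl(H_g)=\Cl(H_g^0)=\Pic(H_g^0)$ is generated by $\E$. Its order is $4g+2$ for $g\ge3$ and $5$ for $g=2$. The map $\Pic(H_g^0)\to\Pic(\HH^0)$ is injective, and its image has index $1$ for $g$ even and $2$ for $g$ odd.
\end{corollary}

\begin{proof}
Put $N=N_{U^0}$. By Lemma \ref{codim}, the units on $U^0$ are generated by $k^*$ and $\Delta$, together with $R$ when $g=2$. So $N=8g+4$ for $g\ge3$, and $N=\gcd(20,30)=10$ for $g=2$. The proof of Theorem \ref{main}, with $V=U^0$, gives
$$
\Pic(H_g^0)=2\Z/N\Z\ \subset\ e\Z/N\Z=\Pic(\HH^0).
$$

It remains to show that the surjection $\Cl(H_g)\to\Cl(H_g^0)=\Pic(H_g^0)$ is injective. For $g\ge3$ the complement of $H_g^0$ contains no divisor. For $g=2$ it contains one prime divisor $B$, the image of $Z$, and we must show that $B$ is principal.

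The unit $R^2/\Delta^3$ has weight $0$, so it descends to a unit on $H_2^0$, as in the proof of Proposition \ref{injective}. Let $nB$ be its divisor on $H_2$. Let $\psi$ be a local parameter at the generic point of $B$, and let $r\ge1$ be the order of $q^*\psi$ along $Z$. Then $nr=2$. The rational function $u=q^*\psi/R^r$ satisfies $u(\gamma f)=t^{-30r}u(f)$. It is defined and non-zero at a general point of $Z$, hence on the orbit of that point, hence at some even sextic $f$. By (\ref{rho}) we have $\rho f=f$, so $1=\zeta^{-30r}=(-1)^r$. Thus $r=2$ and $n=1$.
\end{proof}

\begin{corollary}\label{coarse}
If ${\rm char}(k)\nmid 2g+1$, then $\Pic(H_g)=0$.
\end{corollary}

\begin{proof}
Pull a line bundle $\M$ on $H_g$ back to $\D$, and let $w$ be the weight of a frame. Automorphisms of geometric points act trivially on the pull-back. So $t^w=1$ whenever $(A,t)\in\Gamma(\bar k)$ fixes a point of $U(\bar k)$.

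Take distinct $c_j\in\bar k^*$. By (\ref{rho}), the element $\rho$ fixes $\prod_{j=1}^{g+1}(X_0^2-c_jX_1^2)$ for $g$ even and $X_0X_1\prod_{j=1}^{g}(X_0^2-c_jX_1^2)$ for $g$ odd. Hence $4\mid w$. Next, as in \cite{GV}, consider $X_0^{2g+1}X_1-X_1^{2g+2}$. It is fixed by $({\rm diag}(\alpha,\alpha^{-1}),\alpha^g)$, where $\alpha\in\bar k^*$ has order $2g+1$. Hence $2g+1\mid w$. So $8g+4$ divides $w$, and $\M$ is trivial on $\D$, in particular on $H_g^0$. Since $H_g$ is normal, $\Pic(H_g)$ embeds in $\Cl(H_g)=\Pic(H_g^0)$, and $\M$ is trivial.
\end{proof}

A family of hyperelliptic curves over an open subset of $H_g$ is called tautological if its classifying map is the inclusion. The following deduction is that of \cite{GV}.

\begin{corollary}\label{tautological}
If $g$ is odd, neither $H_g^0$ nor $H_g$ carries a tautological family.
\end{corollary}

\begin{proof}
Such a family would give a section $h:H_g^0\to\HH^0$ of $\Psi$. Then $\E\cong h^*\Psi^*\E\cong(h^*\GG)^2$ on $H_g^0$. But $\E$ generates the group $\Pic(H_g^0)$ of even order $4g+2$, so it is not a square.
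\end{proof}

\end{document}
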